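\documentclass{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DEST}{\mathsf{DEST}}
\newcommand{\DESTr}{\mathsf{DEST}^{\mathrm{r}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dg}{\mathsf{D}^{\mathrm{g}}}
\newcommand{\iD}{\mathsf{iD}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\ME}{\mathsf{ME}}
\newcommand{\RE}{\mathsf{RE}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\lr}{\leftrightarrow}
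\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tp}{tp}

\title{Critical points and the inconsistency of double extension set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E70; Secondary 03E35, 03F55}

\begin{document}

\begin{abstract}
We settle the consistency problem for Kisielewicz's double extension set theory. Holmes refuted two of its three versions and showed that the third interprets $\ZF$. We prove that the third version is inconsistent as well. The contradiction uses only Comprehension and Mixed Extensionality, and it persists in intuitionistic logic. The proof treats the regular objects as the fixed points of an elementary map between the two membership relations, and diagonalizes at the critical point of this map. In the other direction, we use a critical point to build a model of the theory in which Mixed Extensionality is restricted to regular objects and the other axioms are unchanged. The hereditarily regular sets of this model satisfy $\ZFC$.
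\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Most responses to Russell's paradox restrict the formulas that may define a set. Kisielewicz \cite{Kis89, Kis98} proposed to keep every formula and to double the membership relation instead. In his \emph{double extension set theory} there are two membership relations, $\in_0$ and $\in_1$, and a formula written with one of them determines the members of a set in the sense of the other. Russell's set $r$ then satisfies
\[
r\in_0 r\lr r\notin_1 r,
\]
which is harmless. An object is \emph{regular} if its two extensions coincide, and ordinary mathematics is meant to take place among the regular objects.

Kisielewicz gave three systems of this kind. Holmes found paradoxes in two of them.

\begin{theorem}[Holmes \cite{Hol04}]
The two stronger systems of Kisielewicz are inconsistent. The weakest system becomes inconsistent if one adds Extensionality for all objects, or allows arbitrary parameters in Comprehension.
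\end{theorem}

We write $\DEST$ for the weakest system; its axioms are recalled in Section~\ref{sec:prelim}. Holmes went on to show that it is strong, and that the apparent symmetry between its two relations must break.

\begin{theorem}[Holmes \cite{Hol05}]\label{thm:Holmes}
$\DEST$ interprets $\ZF$ in the hereditarily regular sets. It proves that the ordinals of one membership relation are exactly the regular ordinals, while the ordinals of the other are longer.
\end{theorem}

These results left open whether $\DEST$ is consistent. The problem is recorded in Holmes's survey of alternative set theories \cite{HolSEP}, and to our knowledge neither a model nor a contradiction has been found since.

Our terminology comes from the study of elementary embeddings over weak set theories. Call a transitive set $K$ a \emph{critical point} of $j$ if $j$ fixes every element of $K$ and $K\in j(K)$. Jeon and Matthews, building on a lemma of Ziegler \cite{Zie14}, showed that a critical point needs very little help from the ambient theory.

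\begin{theorem}[Jeon--Matthews \cite{JM22}]
Over intuitionistic Kripke--Platek set theory, let $K$ be a critical point of a $\Delta_0$-elementary embedding $j\colon V\to M$. If $\omega\in K$ and $K$ satisfies $\Delta_0$-Separation, then $K$ satisfies $\mathsf{IZF}$.
\end{theorem}

Their proof plays two facts against each other. The embedding cannot move a subset of an element of $K$, so the two sides agree below $K$. On the other hand, $K$ is a whole universe on one side and a single set on the other. They then use a double-negation interpretation to carry the resulting strength over to classical theories.

A similar picture arises in $\DEST$. The identity map on regular objects is elementary between $\in_0$ and $\in_1$. We show that it has a critical point: the class $K$ of regular ordinals is the class of all ordinals for one relation, and is a single ordinal for the other. The new observation is that this can be detected by a formula. There is an object which has an ordinal as a member in exactly one of the two senses, and which can therefore tell which relation is being used to examine it. It then behaves like Russell's set for one relation and like the complement of Russell's set for the other, and this is contradictory.

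\subsection*{Main results}

The paradoxical object is
\[
\{x\mid x\text{ is not an ordinal, and $x\in x$ if and only if $x$ has an ordinal as a member}\}.
\]
Besides Comprehension and Mixed Extensionality, $\DEST$ has a third axiom on subsets of regular sets. We do not need it.

\begin{theorem*}[Corollary~\ref{cor:main} and Theorem~\ref{thm:int}]
$\DEST$ is inconsistent. More precisely, Comprehension and Mixed Extensionality already yield a contradiction, and they do so in intuitionistic logic.
\end{theorem*}

One may then ask whether double comprehension is itself at fault. It is not. Mixed Extensionality forces the critical point to be a set for only one of the two relations. If we restrict that axiom, then we can place a critical point symmetrically inside both.

\begin{theorem*}[Theorem~\ref{thm:model}]
Assume that there is an inaccessible cardinal. Then $\DEST$, with Mixed Extensionality replaced by Extensionality for regular objects, has a model whose hereditarily regular objects satisfy $\ZFC$.
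\end{theorem*}

\subsection*{The structure of the paper}

Section~\ref{sec:prelim} states the axioms. Section~\ref{sec:crit} produces the critical point. Its conclusion is the asymmetry in Theorem~\ref{thm:Holmes}, which is due to Holmes, and its use of singletons and of least irregular ordinals is indebted to his analysis in \cite{Hol04, Hol05}. We give full proofs because we need the result from fewer axioms, and in a form that survives a double-negation interpretation. Section~\ref{sec:paradox} derives the contradiction, first classically and then intuitionistically. Section~\ref{sec:model} constructs the model and can be read directly after Section~\ref{sec:prelim}. Section~\ref{sec:questions} lists some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Double extension set theory}

The language is first-order with equality, and has two binary relation symbols $\in_0$ and $\in_1$. (They are written $\in$ and $\epsilon$ in the literature.) Throughout, $i$ ranges over $\{0,1\}$.

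\begin{definition}
A \emph{uniform formula} is a formula $\phi$ in the language $\{\in,=\}$. We write $\phi^i$ for the result of replacing $\in$ by $\in_i$ in $\phi$. The \emph{$i$-extension} of $a$ is the class $E_i(a)=\{x\mid x\in_i a\}$. We say that $a$ is \emph{regular} if $E_0(a)=E_1(a)$, and that $a$ \emph{has regular elements} if every member of $E_0(a)\cup E_1(a)$ is regular.
\end{definition}

Classes are only abbreviations for formulas. In particular, we identify $\phi^i(x)$ with the class it defines.

\begin{definition}\label{def:axioms}
We consider the following axioms.
\begin{itemize}
\item \emph{Comprehension} ($\Comp$). For each uniform formula $\phi(x,\vec p)$ with all free variables displayed: if the parameters $\vec p$ are regular, then there is $t$ such that
\[
\forall x\,\big[(x\in_0 t\lr\phi^1(x,\vec p))\land(x\in_1 t\lr\phi^0(x,\vec p))\big].
\]
We call any such $t$ an \emph{abstract} of $\phi$.
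\item \emph{Mixed Extensionality} ($\ME$). If $E_0(x)=E_1(y)$, then $x=y$.
\item \emph{Subsets} ($\Sub$). If $y$ has regular elements and $E_i(x)\subseteq E_i(y)$ for some $i$, then $x$ is regular.
\item \emph{Regular Extensionality} ($\RE$). If $y$ is regular and $E_i(x)=E_i(y)$ for some $i$, then $x=y$.
\end{itemize}
$\DEST$ is the classical theory $\Comp+\ME+\Sub$, and $\DESTr$ is $\Comp+\RE+\Sub$. We write $\D$ for $\Comp+\ME$ in classical logic, and $\iD$ for the same axioms in intuitionistic logic.
\end{definition}

Note that $\RE$ is the special case of $\ME$ in which one of the two objects is regular. Our inconsistency results concern $\D$ and $\iD$, so they do not depend on how the third axiom of $\DEST$ is worded.

\subsection{A variant with good objects}

In order to treat $\D$ and $\iD$ by a single argument, we work in a slightly weaker classical theory. A reader interested only in $\DEST$ may assume that every object is good.

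\begin{definition}\label{def:Dg}
Add unary predicates $\Good_0$ and $\Good_1$ to the language. Uniform formulas may now contain a predicate $\Good$, which becomes $\Good_i$ in $\phi^i$. In this language, $a$ is called \emph{regular} if $\Good_0(a)$, $\Good_1(a)$ and $E_0(a)=E_1(a)$. The classical theory $\Dg$ has the following axioms.
\begin{enumerate}
\item $\Comp$ for the new uniform formulas and the new notion of regularity, where an abstract $t$ is also required to satisfy $\Good_0(t)$ and $\Good_1(t)$.
\item If $\Good_0(x)$, $\Good_1(y)$ and $E_0(x)=E_1(y)$, then $x=y$.
\end{enumerate}
\end{definition}

Reading both new predicates as $x=x$ interprets $\Dg$ in $\D$. The axioms of $\Dg$ are invariant under exchanging the indices $0$ and $1$.

\section{The critical point of a double extension universe}\label{sec:crit}

In this section we work in $\Dg$, and regularity has the meaning given in Definition~\ref{def:Dg}.

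\subsection{Regular objects}

\begin{lemma}[$\Dg$]\label{lem:ext}
\leavevmode
\begin{enumerate}
\item If $\Good_0(x)$, $\Good_1(y)$ and $E_0(x)=E_1(y)$, then $x=y$ and this object is regular.
\item If $\Good_i(x)$, $y$ is regular and $E_i(x)=E_i(y)$, then $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $x=y$ is an axiom, and substituting it into the hypotheses gives regularity. In (2), we have $\Good_{1-i}(y)$ and $E_i(x)=E_{1-i}(y)$, so (1) applies.
\end{proof}

Fix an abstract $\mathbf v$ of $x=x$ and an abstract $\mathbf e$ of $x\ne x$. Both are regular. The next lemma says that the identity on regular objects is an elementary map.

\begin{lemma}[$\Dg$]\label{lem:elem}
If $\phi(\vec p)$ is uniform and $\vec p$ are regular, then $\phi^0(\vec p)\lr\phi^1(\vec p)$.
\end{lemma}

\begin{proof}
Let $t$ be an abstract of $\phi(\vec p)$, viewed as a formula in a dummy variable $x$. Suppose that $\phi^i(\vec p)$ holds. Then $E_{1-i}(t)$ contains everything, so $t=\mathbf v$ by Lemma~\ref{lem:ext}(2). Hence $t\in_i t$, which gives $\phi^{1-i}(\vec p)$.
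\end{proof}

Regularity is not expressed by a uniform formula, but it is the conjunction of the two readings of one. Put
\[
S(x)\ :\equiv\ \Good(x)\land\exists s\,\big[\Good(s)\land\forall y\,(y\in s\lr y=x)\big].
\]

\begin{lemma}[$\Dg$]\label{lem:sing}
An object $a$ is regular if and only if $S^0(a)$ and $S^1(a)$.
\end{lemma}

\begin{proof}
If $a$ is regular, then an abstract of $x=a$ witnesses both statements. Conversely, let $s_0$ and $s_1$ witness $S^0(a)$ and $S^1(a)$. Then $E_0(s_0)=\{a\}=E_1(s_1)$, so $s=s_0=s_1$ is regular by Lemma~\ref{lem:ext}(1). We may therefore use $s$ as a parameter. Let $t$ be an abstract of $\exists y\,(y\in s\land x\in y)$. Then $E_1(t)=E_0(a)$, and $a$ is regular by Lemma~\ref{lem:ext}(1).
\end{proof}

\subsection{Ordinals}

Since irregular parameters are not allowed in $\Comp$, we build into the definition of an ordinal everything that we will need. We write $y\le x$ for $y\in x\lor y=x$, and $\subseteq$ has its usual definition in terms of $\in$.

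\begin{definition}
Define the following uniform formulas:
\begin{align*}
T(y)&\ :\equiv\ \forall z\in y\ (z\subseteq y),\\
W(y)&\ :\equiv\ \forall u\,\big[y\notin u\to\exists z\le y\ (z\notin u\land z\subseteq u)\big],\\
L(x)&\ :\equiv\ \forall y\in x\ \forall z\in x\ (y\le z\lor z\in y),\\
\On(x)&\ :\equiv\ L(x)\land\forall y\le x\ \big[S(y)\land T(y)\land W(y)\big].
\end{align*}
An \emph{$i$-ordinal} is a member of $\On^i$. Let $K=\On^0\cap\On^1$.
\end{definition}

The variable $u$ in $W$ ranges over all objects, regular or not.

\begin{lemma}[$\Dg$]\label{lem:K}
\leavevmode
\begin{enumerate}
\item Every $i$-element of an $i$-ordinal is an $i$-ordinal.
\item $K$ is the class of regular $i$-ordinals, for either $i$.
\item If $\gamma\in K$, then $E_i(\gamma)\subseteq K$ and $\gamma\notin_i\gamma$.
\item $\mathbf e\in K$, and $\mathbf v$ is not an ordinal in either sense.
\end{enumerate}
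\end{lemma}

\begin{proof}
(1) Read all formulas with $\in_i$. If $\On(x)$ and $y\in x$, then $y\subseteq x$ by $T(x)$. So $L(y)$ follows from $L(x)$, and every $z\le y$ is an element of $x$.

(2) Members of $K$ are regular by Lemma~\ref{lem:sing}. A regular $i$-ordinal is a $(1-i)$-ordinal by Lemma~\ref{lem:elem}.

(3) As $\gamma$ is regular, an $i$-element of $\gamma$ is an element in both senses, and so belongs to $K$ by (1). Next, let $u$ be an abstract of $x\neq\gamma$. Then $\gamma$ is the only object outside $E_i(u)$, so $W^i(\gamma)$ gives $E_i(\gamma)\subseteq E_i(u)$. Thus $\gamma\notin_i\gamma$.

(4) $S^i(\mathbf e)$ holds by Lemma~\ref{lem:sing}, $W^i(\mathbf e)$ is witnessed by $z=\mathbf e$, and the other clauses are vacuous. The object $\mathbf v$ is regular and is a member of itself, so it is not an ordinal by (2) and (3).
\end{proof}

The first part of the next lemma is the counterpart of the fact that an embedding cannot move a subset of a set below its critical point.

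\begin{lemma}[$\Dg$]\label{lem:compare}
Read all formulas with $\in_i$. Let $\alpha$ be an ordinal and let $\gamma\in K$.
\begin{enumerate}
\item If $\alpha\subseteq\gamma$, then $\alpha\le\gamma$. In particular, $\alpha\in K$.
\item Either $\alpha\le\gamma$ or $\gamma\in\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Note that $\Good_i(\alpha)$ holds because $S(\alpha)$ does. If $\gamma\subseteq\alpha$, then $\alpha=\gamma$ by Lemma~\ref{lem:ext}(2). Otherwise, choose $w\in\gamma$ with $w\notin\alpha$. Applying $W(w)$ to $u=\alpha$, we get $z\le w$ with $z\notin\alpha$ and $z\subseteq\alpha$. By $T(\gamma)$ we have $z\in\gamma$, so $z$ is regular.

Let $y\in\alpha$. Both $y$ and $z$ are in $\gamma$, so $z\le y$ or $y\in z$. The first alternative would give $z\in\alpha$ by $T(\alpha)$. Hence $\alpha\subseteq z$. Thus $\alpha$ and $z$ have the same extension, and $\alpha=z\in\gamma$ by Lemma~\ref{lem:ext}(2).

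(2) By (1) we may assume that there is $w\in\alpha$ with $w\notin\gamma$. Applying $W(w)$ to $u=\gamma$, we get $\delta\le w$ with $\delta\notin\gamma$ and $\delta\subseteq\gamma$. Then $\delta\in\alpha$, so $\delta$ is an ordinal. By (1), $\delta=\gamma$.
\end{proof}

\begin{lemma}[$\Dg$]\label{lem:BF}
No regular object has extension $K$.
\end{lemma}

\begin{proof}
Suppose that $a$ is regular and has extension $K$. We check that $a$ is a $0$-ordinal. The elements of $a$ satisfy $S$, $T$ and $W$ because they are ordinals. We have $L(a)$ by Lemma~\ref{lem:compare}(2), $S(a)$ by Lemma~\ref{lem:sing}, and $T(a)$ by Lemma~\ref{lem:K}(3).

For $W(a)$, suppose that $a\notin u$. If $a\subseteq u$, take $z=a$. Otherwise there is $w\in a$ with $w\notin u$, and $W(w)$ provides a suitable $z\le w$, which lies in $a$.

So $a\in K$ by Lemma~\ref{lem:K}(2). This means that $a\in_0 a$, contrary to Lemma~\ref{lem:K}(3).
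\end{proof}

\subsection{Locating the critical point}

Fix an abstract $\mathbf o$ of $\On(x)$, so that
\begin{equation}\label{eq:o}
E_0(\mathbf o)=\On^1\qquad\text{and}\qquad E_1(\mathbf o)=\On^0.
\end{equation}

\begin{lemma}[$\Dg$]\label{lem:least}
If $\On^i\neq K$, then there is an $i$-ordinal $\alpha$ with $E_i(\alpha)=K$.
\end{lemma}

\begin{proof}
Let $w$ be an $i$-ordinal outside $K$. Then $w\notin_i\mathbf o$ by \eqref{eq:o}. Apply $W^i(w)$ to $u=\mathbf o$. This gives an $i$-ordinal $\alpha$ such that $\alpha\notin\On^{1-i}$ and $E_i(\alpha)\subseteq\On^{1-i}$. Hence $\alpha\notin K$ and $E_i(\alpha)\subseteq K$.

Conversely, let $\gamma\in K$. Since $\alpha\notin K$, we cannot have $\alpha=\gamma$ or $\alpha\in_i\gamma$. So $\gamma\in_i\alpha$ by Lemma~\ref{lem:compare}(2).
\end{proof}

\begin{theorem}[$\Dg$]\label{thm:crit}
There is $i$ such that $\On^i=K$ and $\mathbf o\in\On^{1-i}\setminus K$.
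\end{theorem}

\begin{proof}
If $\On^0$ and $\On^1$ both equal $K$, then $\mathbf o$ is a regular object with extension $K$. If both differ from $K$, then Lemma~\ref{lem:least} gives a $0$-ordinal $\alpha$ and a $1$-ordinal $\beta$ with $E_0(\alpha)=K=E_1(\beta)$. By Lemma~\ref{lem:ext}(1), $\alpha$ is then a regular object with extension $K$. Both cases contradict Lemma~\ref{lem:BF}.

By symmetry, we may therefore assume that $\On^0=K\neq\On^1$. Lemma~\ref{lem:least} gives a $1$-ordinal $\beta$ with $E_1(\beta)=K=E_1(\mathbf o)$. Consider the uniform sentence
\[
\forall x\,\forall y\,\big[\On(x)\land\Good(y)\land\forall z\,(z\in x\lr z\in y)\to x=y\big].
\]
All $0$-ordinals are regular, so this sentence holds for $\in_0$ by Lemma~\ref{lem:ext}(2). It then holds for $\in_1$ by Lemma~\ref{lem:elem}. Hence $\mathbf o=\beta$ is a $1$-ordinal. Finally, $\mathbf o\notin K$ by Lemma~\ref{lem:BF}.
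\end{proof}

\section{The paradox and its double-negation interpretation}\label{sec:paradox}

\subsection{Diagonalizing at the critical point}

\begin{theorem}\label{thm:paradox}
$\Dg$ is inconsistent.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:crit} and symmetry, we may assume that
\[
K=\On^0\subseteq\On^1\qquad\text{and}\qquad\mathbf o\in\On^1\setminus\On^0.
\]
Define
\begin{align*}
P(x)&\ :\equiv\ \exists y\,(y\in x\land\On(y)),\\
\phi(x)&\ :\equiv\ \lnot\On(x)\land\big(x\in x\lr P(x)\big),
\end{align*}
and let $t$ be an abstract of $\phi$. We establish three facts about $t$.

\emph{First, $t$ is not an ordinal in either sense.} For each $i$, the object $\mathbf v$ is not an $i$-ordinal, and it has both itself and the ordinal $\mathbf e$ as $i$-elements. So $\phi^i(\mathbf v)$ holds for both $i$, and $\mathbf v$ is an element of $t$ in both senses. The claim follows from parts (1) and (4) of Lemma~\ref{lem:K}.

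\emph{Second, $P^0(t)$ fails.} If $y\in_0 t$, then $\phi^1(y)$ holds, so $y$ is not a $1$-ordinal. Since $\On^0\subseteq\On^1$, it is not a $0$-ordinal either.

\emph{Third, $P^1(t)$ holds.} By \eqref{eq:o}, every $1$-ordinal is a $0$-element of $\mathbf o$. Thus $\mathbf o\in_0\mathbf o$ and $\mathbf e\in_0\mathbf o$, and the latter gives $P^0(\mathbf o)$. As $\mathbf o$ is not a $0$-ordinal, $\phi^0(\mathbf o)$ holds. So the $1$-ordinal $\mathbf o$ is a $1$-element of $t$.

Now evaluate the two halves of Comprehension at $x=t$. The three facts give
\begin{align*}
t\in_0 t&\iff\phi^1(t)\iff\big(t\in_1 t\lr P^1(t)\big)\iff t\in_1 t,\\
t\in_1 t&\iff\phi^0(t)\iff\big(t\in_0 t\lr P^0(t)\big)\iff t\notin_0 t.
\end{align*}
This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:main}
$\D$ is inconsistent, and hence so is $\DEST$. \qed
\end{corollary}

\subsection{Passing to intuitionistic logic}

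The argument above uses excluded middle freely. The usual negative translation does not remove it directly, because $\ME$ does not apply to objects whose extensions agree only up to double negation. The predicates $\Good_i$ were introduced to deal with this: we will read them as saying that an extension is stable. The use of stable sets for this purpose goes back to Powell \cite{Pow75}.

\begin{theorem}\label{thm:int}
$\iD$ is inconsistent.
\end{theorem}

\begin{proof}
Let $\st(x)$ be the uniform formula $\forall z\,(\lnot\lnot z\in x\to z\in x)$. For a formula $\theta$ in the language of $\Dg$, let $\theta^{\mathrm N}$ be obtained by replacing $\Good_i$ with $\st^i$ after taking the G\"odel--Gentzen translation. Thus $\Good_i(x)$ becomes $\lnot\lnot\st^i(x)$, the other atomic formulas are doubly negated, and $\lor$ and $\exists$ are prefixed by $\lnot\lnot$.

Every formula $\theta^{\mathrm N}$ is stable, that is, it is intuitionistically equivalent to its double negation. A classical derivation of $\bot$ from $\Dg$ translates into an intuitionistic derivation of $\bot$ from the translated axioms; see \cite[Section 2.3]{TvD88}. The translated equality axioms hold by stability. By Theorem~\ref{thm:paradox}, it remains to prove the translations of the two axioms of $\Dg$ in $\iD$.

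For the second axiom, assume $\lnot\lnot\st^0(x)$, $\lnot\lnot\st^1(y)$ and
\[
\forall z\,(\lnot\lnot z\in_0 x\lr\lnot\lnot z\in_1 y).
\]
The goal $\lnot\lnot x=y$ is a negation, so we may assume $\st^0(x)$ and $\st^1(y)$. Then $E_0(x)=E_1(y)$, and $\ME$ gives $x=y$.

For Comprehension, let $\phi(x,\vec p)$ be uniform in the language of $\Dg$. There is a uniform formula $\psi$, not containing $\Good$, such that $\psi^i$ is $(\phi^i)^{\mathrm N}$ for both $i$. Assume the translated statement that $\vec p$ are regular. The goal is again a negation and there are finitely many parameters, so we may assume $\st^0(p)$ and $\st^1(p)$ for each parameter $p$. Then $E_0(p)=E_1(p)$, and $\iD$ provides an abstract $t$ of $\psi(x,\vec p)$. For each $i$ we have
\[
x\in_i t\lr(\phi^{1-i})^{\mathrm N}(x,\vec p),
\]
and the right-hand side is stable. Hence $\st^i(t)$ holds, and the equivalence remains true with $\lnot\lnot x\in_i t$ on the left. So $t$ witnesses the translated instance.
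\end{proof}

\section{A model from a critical point}\label{sec:model}

We return to the language and the notion of regularity of Definition~\ref{def:axioms}. Call an object \emph{hereditarily regular} if it belongs to a transitive regular object with regular elements. In this section we work in $\ZFC$ with an inaccessible cardinal $\lambda$, and prove the following.

\begin{theorem}\label{thm:model}
$\DESTr$ has a countable model whose hereditarily regular objects satisfy $\ZFC$.
\end{theorem}

We first build a structure with a single membership relation $E$, and choose a critical point inside it. The second relation will be the conjugate of $E$ by an involution which fixes exactly the objects below the critical point.

\subsection{The base structure}

Define
\[
R_\alpha=\bigcup_{\beta<\alpha}\big(\{0,1\}\times\mathcal P(R_\beta)\big),\qquad R=R_\lambda.
\]
Then $|R|=\lambda$, and $R$ consists of the pairs $(k,Y)$ with $k<2$, $Y\subseteq R$ and $|Y|<\lambda$. The tag $k$ distinguishes a set from its complement, as in Church's models with a universal set \cite{Chu74}.

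We next add a set $G$ of homogeneous objects, disjoint from $R$. Let $\mu=2^\lambda$. The space $2^\mu$ has $\mu$ clopen sets, and each nonempty one has $2^\mu$ points. There are $\mu$ quadruples $(b,d,C,n)$ such that $b$ is a nonempty clopen set, $d$ is a clopen set other than $\varnothing$ and $2^\mu$, $C\subseteq R$ and $n<\omega$. For each quadruple choose a point $g\in b$, using different points for different quadruples, and let $G$ be the set of chosen points. Since $G$ is dense, we may identify each clopen set with its intersection with $G$. This gives an algebra $\B$ of subsets of $G$. If $g$ was chosen for $(b,d,C,n)$, we call $\tr(g)=C$ its \emph{trace} and $\col(g)=d$ its \emph{column}.

Say that $d$ \emph{splits} $b$ if $b\cap d$ and $b\setminus d$ are nonempty. An element of a Boolean algebra is \emph{nontrivial} if it is neither the bottom nor the top. The following properties are immediate from the construction.
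\begin{enumerate}
\item[(B1)] If $b\in\B$ is nonempty and $F_0,F_1$ are disjoint finite subsets of $b$, then $b$ is the disjoint union of nonempty $b_0,b_1\in\B$ with $F_0\subseteq b_0$ and $F_1\subseteq b_1$.
\item[(B2)] If $b\in\B$ is nonempty, $d\in\B$ is nontrivial and $C\subseteq R$, then infinitely many $g\in b$ have column $d$ and trace $C$.
\end{enumerate}

\begin{definition}
Let $A=R\cup G$, and put
\[
\ext(0,Y)=Y,\qquad\ext(1,Y)=A\setminus Y,\qquad\ext(g)=\tr(g)\cup\col(g)\quad(g\in G).
\]
Write $x\mathrel{E}y$ for $x\in\ext(y)$. Let $\A$ be the structure $(A,E,R)$, where $R$ is a unary predicate. The \emph{color} of $g\in G$ is the pair $(\tr(g),\ell)$, where $\ell=1$ if $g\in\col(g)$ and $\ell=0$ otherwise.
\end{definition}

An object lies in $G$ exactly when its extension splits $G$. It follows that no element of $R$ has the same extension as another element of $A$.

\begin{lemma}\label{lem:color}
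\leavevmode
\begin{enumerate}
\item Elements of $G$ with the same color have the same type over $R$ in $\A$.
\item Let $b,H\in\B$ be nonempty. For each color, infinitely many $g\in b$ have that color and have a column which splits $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider pairs $(f,k)$, where $f$ is a bijection between finite subsets of $G$ and $k$ is an isomorphism between finite subalgebras of $\B$, such that for all $g\in\dom f$ and $b\in\dom k$,
\[
\tr(fg)=\tr(g),\qquad\col(g)\in\dom k,\qquad\col(fg)=k(\col(g)),\qquad g\in b\lr fg\in k(b).
\]
For such a pair, $f\cup\mathrm{id}_R$ is a partial isomorphism of $\A$.

Any $d\in\B$ can be added to $\dom k$. For each atom $b$ of $\dom k$ that is split by $d$, use (B1) to divide $k(b)$ into two parts, placing the finitely many points of $\operatorname{ran}f$ on the required sides. Any $g\in G$ can then be added to $\dom f$: first add $\col(g)$ to $\dom k$, and then use (B2) to choose a new point with the required trace and column in the image of the atom containing $g$. The same applies to the inverses, so these maps form a back-and-forth system.

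If $g$ and $g'$ have the same color, then the system contains a pair with $f(g)=g'$: let $k$ be the isomorphism of four-element algebras which sends $\col(g)$ to $\col(g')$.

(2) By (B1), there is $d\in\B$ which splits both $b$ and $H$. For the color $(C,\ell)$, apply (B2) with column $d$ and trace $C$ to $b\cap d$ if $\ell=1$, and to $b\setminus d$ if $\ell=0$.
\end{proof}

\subsection{Choosing the critical point}

For $\alpha<\lambda$, fewer than $\lambda$ elements are definable in $\A$ from parameters in $R_\alpha$. So we can fix a limit ordinal $\kappa<\lambda$ such that $V_\kappa\prec V_\lambda$, and such that $R_\kappa$ contains every element of $R$ definable in $\A$ from parameters in $R_\kappa$.

\begin{lemma}\label{lem:small}
Let $X$ be definable in $\A$ from parameters in $R_\kappa$. If $|X\cap R|<\lambda$, then $X\cap R\subseteq R_\kappa$, and both $(0,X\cap R)$ and $(1,X\cap R)$ belong to $R_\kappa$.
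\end{lemma}

\begin{proof}
The pair $(0,X\cap R)$ lies in $R$ and is the unique object with extension $X\cap R$. It is thus definable from parameters in $R_\kappa$, so it belongs to $R_\kappa$. Hence $X\cap R\subseteq R_\beta$ for some $\beta<\kappa$, and the rest follows.
\end{proof}

For $g\in G$, let $\tp(g)$ be the type of $g$ over $R_\kappa$, and let $\mathcal T$ be the set of these types. There are fewer than $\lambda$ such types, and fewer than $\lambda$ sets definable from parameters in $R_\kappa$. By Lemma~\ref{lem:small}, each such set which meets $R\setminus R_\kappa$ meets it in $\lambda$ points. We can therefore choose a function $c\colon R\setminus R_\kappa\to\mathcal T$ with the following property.
\begin{enumerate}
\item[(B3)] If $X$ is definable from parameters in $R_\kappa$ and meets $R\setminus R_\kappa$, then for each $\tau\in\mathcal T$ there are $\lambda$ many $x\in X\setminus R_\kappa$ with $x\in R$ and $c(x)=\tau$.
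\end{enumerate}

Fix a nontrivial $H\in\B$. Let $N$ be a countable elementary submodel of a sufficiently large $H_\theta$ which contains $\A$, $\B$, $\tr$, $\col$, $\kappa$, $c$ and $H$. Put
\[
M=A\cap N,\qquad Q=R_\kappa\cap N.
\]
Then $M$ is the domain of an elementary substructure of $\A$. For a formula $\phi(x)$ in the language of $\A$ with parameters in $Q$, let $\phi^\A$ be the set it defines, and put
\[
X_\phi=\phi^\A\setminus R_\kappa,\qquad
C_\phi=(\phi^\A\cap R_\kappa)\cup\{x\in R\setminus R_\kappa\mid\phi\in c(x)\}.
\]
These sets belong to $N$. The sets $X_\phi$ form a countable algebra $\X$ of subsets of $A\setminus R_\kappa$, and $G\in\X$. By Lemma~\ref{lem:color}(1), whether an element of $G$ belongs to a given member of $\X$ depends only on its color.

\subsection{Constructing the involution}

\begin{definition}
A \emph{condition} is a pair $(s,h)$ as follows. The map $s$ is an involution without fixed points of a finite subset of $M\setminus Q$. The map $h$ is an embedding of a finite subalgebra of $\X$ into $\B\cap N$, with $G\in\dom h$ and $h(G)=H$. For each $x\in\dom s$ we require:
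\begin{enumerate}
\item[(C1)] If $x\in R$, then $s(x)\in G$ and $\tp(s(x))=c(x)$.
\item[(C2)] If $x\in G$, then $x\in h(X)\lr s(x)\in X$ for every $X\in\dom h$.
\item[(C3)] If $x$ and $s(x)$ are both in $G$, then either one of their columns splits $H$, or they form a \emph{$\phi$-pair} for some $\phi$. This means that $X_\phi$ is a nontrivial member of $\dom h$, and that both points have trace $C_\phi$ and column $h(X_\phi)$.
\end{enumerate}
Conditions are ordered by extension in both coordinates.
\end{definition}

There is a condition with $s=\varnothing$ and with $\dom h$ generated by $G$. In any condition, each atom of $\dom h$ is contained in $G$ or in $R\setminus R_\kappa$, and the images of the atoms partition $G$. Clause (C2) says that if $Z$ is an atom and $x\in h(Z)$, then $s(x)\in Z$.

\begin{lemma}\label{lem:dense}
Each condition $(s,h)$ can be extended so as to achieve any one of the following.
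\begin{enumerate}
\item A given $X\in\X$ belongs to $\dom h$.
\item A given $x\in M\setminus Q$ belongs to $\dom s$.
\item There is a $\phi$-pair in $s$, for a given $\phi$ with $X_\phi$ nontrivial.
\item For a given $x\in\dom s$, either $x$ belongs to a $\phi$-pair for some $\phi$, or there is $u\in\dom s$ such that exactly one of $u\mathrel{E}x$ and $s(u)\mathrel{E}s(x)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Every choice below is made from a nonempty set which belongs to $N$, so we can make it in $N$. Points are always chosen from infinite sets, so we can take them distinct from each other and from all points already in use.

(1) For each atom $Z$ of $\dom h$ that is split by $X$, use (B1) to divide $h(Z)$ into two nonempty parts, to be the images of $Z\cap X$ and $Z\setminus X$. Place each $x\in h(Z)\cap\dom s$ in the first part exactly when $s(x)\in X$.

(2) Suppose that $x\notin\dom s$, and let $Z$ be the atom containing $x$. If $x\in R$, then Lemma~\ref{lem:color} gives $y\in h(Z)$ with $\tp(y)=c(x)$. Pair $x$ with $y$.

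If $x\in G$, let $Z'$ be the atom with $x\in h(Z')$. If $Z'\subseteq R$, use (B3) to choose $y\in Z'$ with $c(y)=\tp(x)$. If $Z'\subseteq G$, then $Z'$ contains all points of some color, so Lemma~\ref{lem:color}(2) gives $y\in Z'\cap h(Z)$ whose column splits $H$. In either case, pair $x$ with $y$.

For use in (4), observe that when $x\in G$ we can keep $y$ outside any given $Y\in N$ with $Y\subseteq R$ and $|Y|<\lambda$.

(3) By (1), assume that $X_\phi\in\dom h$. For $\ell<2$, let $Z_\ell$ be the atom containing the points of color $(C_\phi,\ell)$. Put $f(\ell)=1$ if $Z_\ell\subseteq X_\phi$, and $f(\ell)=0$ otherwise. Every function $f\colon 2\to 2$ admits $\ell,\ell'<2$, possibly equal, with $f(\ell)=\ell'$ and $f(\ell')=\ell$.

By (B2), choose $t\in h(Z_{\ell'})$ and $t'\in h(Z_\ell)$, both with trace $C_\phi$ and column $h(X_\phi)$. Then
\[
t\in\col(t)\iff Z_{\ell'}\subseteq X_\phi\iff f(\ell')=1\iff\ell=1.
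\]
So $t$ has color $(C_\phi,\ell)$, and $t\in Z_\ell$. In the same way, $t'\in Z_{\ell'}$. Hence pairing $t$ with $t'$ satisfies (C2), and they form a $\phi$-pair.

(4) Let $x'=s(x)$, and suppose that $x,x'$ do not form a $\phi$-pair. The requirement is symmetric in $x$ and $x'$, since we may replace $u$ by $s(u)$. By (C1) and (C3), we may thus assume that $x'\in G$ and that one of the following two cases holds.

\emph{Case 1: $x=(k,Y)\in R$.} For $u\notin Y$, we have $u\mathrel{E}x$ exactly when $k=1$. Since $\col(x')$ is nontrivial, we can choose a new $u'\in G$ such that $u'\mathrel{E}x'$ exactly when $k=0$. By the proof of (2), we can pair $u'$ with some $u\notin Y$.

\emph{Case 2: $x\in G$ and $\col(x')$ splits $H$.} Take any atom $Z'\subseteq G$. Choose a nonempty $b\in\B$ with $b\subseteq h(Z')$ on which the truth value of membership in $\col(x)$ is constant. The set $H$ is the union of the sets $h(Z)$ for atoms $Z\subseteq G$, and it is split by $\col(x')$. So there are an atom $Z\subseteq G$ and a nonempty $b'\in\B$ with $b'\subseteq h(Z)$ on which membership in $\col(x')$ has the opposite constant value. By Lemma~\ref{lem:color}(2), choose $u\in b\cap Z$ and $u'\in b'\cap Z'$ whose columns split $H$. Pairing $u$ with $u'$ satisfies (C2) and (C3), and $u$ is as required.
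\end{proof}

There are only countably many requirements in Lemma~\ref{lem:dense}. Take an increasing sequence of conditions which meets them all. Let $h\colon\X\to\B$ be the union of the second coordinates. Let $\sigma$ be the union of the first coordinates, extended by the identity on $Q$. Then $\sigma$ is an involution of $M$. For $x,y\in M$, define
\[
x\in_0 y\iff x\mathrel{E}y,\qquad\qquad x\in_1 y\iff\sigma x\mathrel{E}\sigma y.
\]
Since $\sigma$ is an isomorphism between $(M,\in_1)$ and $(M,\in_0)$ which fixes $Q$ pointwise, every uniform formula $\phi(x)$ with parameters in $Q$ satisfies
\begin{equation}\label{eq:transfer}
\phi^0(x)\iff x\in\phi^\A,\qquad\qquad\phi^1(x)\iff\sigma x\in\phi^\A\qquad(x\in M).
\end{equation}

\subsection{Verifying the axioms}

\begin{lemma}\label{lem:pair}
Let $t$ belong to a $\phi$-pair. Then for all $x\in M$,
\[
x\in_0 t\iff\sigma x\in\phi^\A,\qquad\qquad x\in_1 t\iff x\in\phi^\A.
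\]
Moreover, $t$ is not regular.
\end{lemma}

\begin{proof}
The first equivalence holds for $x\in Q$ by the definition of $C_\phi$. It holds for $x\in R\setminus R_\kappa$ by the definition of $C_\phi$ and (C1), and for $x\in G$ by (C2). It also holds with $\sigma t$ in place of $t$, as these have the same trace and column. Hence
\[
x\in_1 t\iff\sigma x\in_0\sigma t\iff x\in\phi^\A.
\]

Since $h(X_\phi)$ is nontrivial, Lemma~\ref{lem:color}(2) gives two points of $G\cap N$ with the same color, exactly one of which lies in $h(X_\phi)$. Exactly one of them is a $0$-element of $t$. By Lemma~\ref{lem:color}(1), either both or neither are $1$-elements of $t$.
\end{proof}

\begin{lemma}\label{lem:Q}
The regular objects of $(M,\in_0,\in_1)$ are exactly the elements of $Q$.
\end{lemma}

\begin{proof}
If $x\in Q$, then $\sigma x=x$, and $E_0(x)$ is a subset of $Q$ or the complement of one. So $E_1(x)=\sigma[E_0(x)]=E_0(x)$. If $x\notin Q$, apply Lemma~\ref{lem:dense}(4). Either $x$ is irregular by Lemma~\ref{lem:pair}, or there is $u$ such that exactly one of $u\in_0 x$ and $u\in_1 x$ holds.
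\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We check that $(M,\in_0,\in_1)$ is as required.

\emph{Comprehension.} Let $\phi(x)$ be uniform with regular parameters. These lie in $Q$ by Lemma~\ref{lem:Q}. If $X_\phi$ is nontrivial, then a member of a $\phi$-pair is an abstract of $\phi$, by Lemma~\ref{lem:pair} and \eqref{eq:transfer}. Otherwise, $\phi^\A$ or its complement is a subset of $R_\kappa$. By Lemma~\ref{lem:small}, there is $t\in R_\kappa$ with $\ext(t)=\phi^\A$. This $t$ is unique, so it belongs to $Q$. The set $\phi^\A\cap M$ is $\sigma$-invariant, and so it equals each of $\phi^0$, $\phi^1$, $E_0(t)$ and $E_1(t)$.

\emph{Regular Extensionality.} Let $y\in Q$. If $E_0(x)=E_0(y)$, then $\ext(x)=\ext(y)$ by elementarity, and hence $x=y$. If $E_1(x)=E_1(y)$, then the same argument gives $\sigma x=y$, so again $x=y$.

\emph{Subsets.} Suppose that $y$ has regular elements. Then $E_0(y)$ and $E_0(\sigma y)$ are contained in $Q$, so neither $y$ nor $\sigma y$ is in $G$. By (C1), $y\in Q$, and it has the form $(0,Y)$ with $Y\subseteq R_\beta$ for some $\beta<\kappa$. If $E_0(x)\subseteq E_0(y)$, then $\ext(x)\subseteq Y$ by elementarity. So $x=(0,\ext(x))\in R_\kappa$, and $x$ is regular. If $E_1(x)\subseteq E_1(y)$, apply this to $\sigma x$.

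\emph{The hereditarily regular objects.} For $a\in V_\lambda$, define $\hat a=(0,\{\hat b\mid b\in a\})$ by recursion. Let $y$ be a transitive regular object with regular elements. As we just saw, $y=(0,Y)\in Q$. By elementarity, $\ext(z)\subseteq Y$ for every $z\in Y$, so every element of $Y$ has tag $0$. By induction on rank, every element of $Y$ is $\hat a$ for some $a\in V_\kappa$. Conversely, if $a\in V_\kappa\cap N$ and $b$ is the transitive closure of $\{a\}$, then $\hat b\in Q$ witnesses that $\hat a$ is hereditarily regular.

Thus the hereditarily regular objects form a copy of $(V_\kappa\cap N,\in)$. This is an elementary substructure of $V_\kappa$, which satisfies $\ZFC$ because $V_\kappa\prec V_\lambda$.
\end{proof}

\begin{remark}
It is instructive to see where the paradox stops in this model, taking every object to be good. The $0$-ordinals are the objects $\hat\alpha$ with $\alpha\in\lambda\cap N$, and $K$ consists of those with $\alpha<\kappa$. So
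\[
E_0(\hat\kappa)=K=E_1(\sigma\hat\kappa),
\]
although $\hat\kappa\neq\sigma\hat\kappa$. Each relation has ordinals beyond the critical point, and neither class of ordinals contains the other. This is precisely the case that Mixed Extensionality excludes in the proof of Theorem~\ref{thm:crit}.
\end{remark}

\section{Further questions}\label{sec:questions}

\subsection{Parameters}

The formula in the proof of Theorem~\ref{thm:paradox} has no parameters, but Lemma~\ref{lem:sing} uses a regular parameter in an essential way. Holmes \cite{Hol04} showed that parameter-free Comprehension is inconsistent with ordinary Extensionality.

\begin{question}
Is parameter-free Comprehension consistent with Mixed Extensionality?
\end{question}

\subsection{The strength of the repaired theory}

Theorem~\ref{thm:model} gives an upper bound for the consistency strength of $\DESTr$, and shows that this theory is compatible with $\ZFC$ holding in the hereditarily regular sets. We have not shown that $\DESTr$ proves any axiom of infinity. Our proof of Lemma~\ref{lem:sing} is not available in $\DESTr$, although the conclusion of that lemma holds in our model.

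\begin{question}
Does $\DESTr$ interpret $\ZF$? Does it do so after adding the axiom that an object with a singleton in both senses is regular?
\end{question}

\appendix
\section{Table of theories}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
Name & Logic & Axioms & Status & Reference\\
\hline\hline
$\DEST$ & classical & $\Comp+\ME+\Sub$ & inconsistent & Corollary~\ref{cor:main}\\
$\D$ & classical & $\Comp+\ME$ & inconsistent & Corollary~\ref{cor:main}\\
$\Dg$ & classical & Definition~\ref{def:Dg} & inconsistent & Theorem~\ref{thm:paradox}\\
$\iD$ & intuitionistic & $\Comp+\ME$ & inconsistent & Theorem~\ref{thm:int}\\
$\DESTr$ & classical & $\Comp+\RE+\Sub$ & consistent, given an inaccessible & Theorem~\ref{thm:model}\\
\hline
\end{tabular}
\end{center}

\end{document}
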